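# Characterizing the Single Transferable Vote with Electoral Thresholds on All Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delemazure, Freeman, Lang, Laslier and Peters characterized the single transferable vote (STV) among party selection rules with an electoral threshold. Their theorem covers only generic profiles, uses a strong independence axiom, and needs a variable threshold. We prove an exact characterization on all profiles. A rule represents solid coalitions, is monotone in the threshold, and is independent of unused preferences if and only if it is STV with a tie-breaking that reads only preferences the count has already reached. We also characterize STV with ties broken by lot as a unique randomized rule, characterize the STV outcomes at a single fixed threshold, and recover the earlier theorem under weaker hypotheses.

## 1. The model and previous results

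We use the model of [1]. There is a set $C$ of $m$ parties, and there are $n\ge1$ voters. A *ballot* is a sequence of distinct parties, possibly empty or incomplete. A *profile* $P$ assigns a ballot to each voter. We write $P|_S$ for the profile obtained by deleting all parties outside $S$.

For $S\subseteq C$, a voter's *$S$-representative* is the first member of $S$ on her ballot, if there is one. The *pile* of $c\in S$ is the set of voters whose $S$-representative is $c$. Its size is the *score* $s_S(c)$. Deleting other parties from $S$ never lowers this score.

A set $S$ is *feasible* at threshold $\tau$ if $s_S(c)\ge\tau$ for all $c\in S$. A *rule* $f$ selects a feasible set $f(P,\tau)$ for every profile $P$ and every $\tau\in\{0,\dots,n\}$.

An *elimination sequence* at threshold $\tau$ starts from a set of parties and deletes them one at a time, each deleted party having current score below $\tau$. An *STV count* is an elimination sequence that starts from $C$, always deletes a party of minimum current score, and ends at a feasible set. Its final set is an *STV outcome*. The STV outcomes are therefore those of parallel-universe tie-breaking [2].

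The pair $(P,\tau)$ is *tie-free* if it has only one STV count. A profile is *generic* if each of the $2^m-1$ nonempty sets $S$ has a unique party of minimum score. A generic profile is tie-free at every threshold.

A voter is *solid* for a nonempty set $T$ if the first $|T|$ entries of her ballot are the members of $T$. For $T=C$, this means that her ballot is complete. The following axioms are from [1]. The second adapts Dummett's proportionality for solid coalitions [3].

- **Inclusion of direct winners (IDW).** A party ranked first by at least $\tau$ voters is selected.
- **Representation of solid coalitions (RSC).** If at least $\tau$ voters are solid for $T$, some member of $T$ is selected.
- **Threshold monotonicity (TM).** If $\tau\le\tau'$, then $f(P,\tau')\subseteq f(P,\tau)$.
- **Independence of definitely losing parties (IDLP).** If $\tau\le\tau'$ and $S=f(P,\tau)$, then $f(P,\tau')=f(P|_S,\tau')$.

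RSC implies IDW, and IDLP implies TM. To my knowledge, the best previous characterization of STV in this model is the following.

> **Theorem (Delemazure et al. [1]).** A rule satisfying IDW and IDLP agrees with STV on all generic profiles.

The authors describe IDLP as "quite strong": it builds the deletion of losers and the transfer of their votes into the hypothesis. They also note that their characterization depends crucially on varying the threshold. They remark that their results can be extended to irresolute rules, but they state and prove this one only for generic profiles. Section 8 shows that it becomes false if the word "generic" is removed.

Other characterizations concern rules that output rankings, with no threshold. Freeman, Brill and Conitzer [4] characterize STV in that setting using, among other axioms, independence of bottom alternatives and independence of clones. Lederer [5] recently gave another characterization in rank aggregation. We use none of these results.

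## 2. New results

A voter's *$S$-view* is her ballot up to and including her $S$-representative, or her whole ballot if she has none. If she has an $S$-representative, the rest of her ballot is her *$S$-tail*. Write $P\sim_S Q$ if every voter has the same $S$-view in $P$ and $Q$. The $S$-views determine the scores in $S$, and

$$W\subseteq S\ \text{ and }\ P\sim_W Q\quad\Longrightarrow\quad P\sim_S Q. \tag{1}$$

Our additional axiom says that a spare vote which is not needed does no damage.

- **Independence of unused preferences (IUP).** If $W=f(P,\tau)$ and one voter changes only her $W$-tail, every member of $W$ remains selected.

Under IUP such a change leaves the outcome exactly the same. Indeed, let $W'\supseteq W$ be the new outcome. Undoing the change alters only the voter's $W'$-tail, so $W\supseteq W'$. Changing voters one at a time, we see that IUP is equivalent to

$$f(P,\tau)=W\ \text{ and }\ Q\sim_W P\quad\Longrightarrow\quad f(Q,\tau)=W. \tag{2}$$

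IUP is a version, for whole outcomes, of Woodall's later-no-harm and later-no-help conditions [7]. We write **LN** for their conjunction: if $P\sim_{\{c\}}Q$, then $c\in f(P,\tau)$ if and only if $c\in f(Q,\tau)$. By (1) and (2), IUP implies LN. The two coincide for rules that always select exactly one party. Neither asks the rule to take transfers into account: the rule that selects only the direct winners satisfies both.

A *blind tie-breaking* $\beta$ assigns to each nonempty $S$ and each profile $P$ a party $\beta(S,P)$ of minimum score in $S$, with $\beta(S,P)=\beta(S,Q)$ whenever $P\sim_S Q$. A fixed priority order, as used in [1], is blind. So is comparing first preferences and then using a fixed order. The rule $\mathrm{STV}_\beta$ starts from $C$ and deletes $\beta(S,P)$ from the current set $S$ until that set is feasible.

**Theorem 1 (all profiles).** Fix the parties and the voters. A rule satisfies RSC, TM and IUP if and only if it equals $\mathrm{STV}_\beta$ for some blind tie-breaking $\beta$.

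No genericity, anonymity or neutrality is assumed, and no axiom compares elections with different sets of parties. The sequential structure of the count is part of the conclusion. None of the three axioms can be dropped.

To single out one rule that treats voters and parties symmetrically, we allow lotteries. A *randomized rule* gives a distribution $p(\cdot\mid P,\tau)$ on feasible sets, for every finite party set and electorate. We require RSC to hold with probability one. IUP and IDLP take the forms

$$p(W\mid P,\tau)=p(W\mid Q,\tau)\quad\text{whenever }P\sim_W Q, \tag{3}$$

$$p(\cdot\mid P,\tau')=\sum_S p(S\mid P,\tau)\,p(\cdot\mid P|_S,\tau')\quad\text{whenever }\tau\le\tau'. \tag{4}$$

For deterministic rules these are the original axioms. *Anonymity* and *neutrality* are the usual symmetries in voters and parties. *Homogeneity* means that replacing each voter by $k$ copies, and $\tau$ by $k\tau$, leaves the distribution unchanged. *STV by lot* deletes a uniformly random party of minimum score at each step.

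**Theorem 2 (a unique rule).** STV by lot is the only anonymous, neutral and homogeneous randomized rule satisfying RSC, IUP and IDLP.

Next we fix the threshold. Let $P+U$ be $P$ with $m$ new voters appended, one for each party, each listing only that party.

**Theorem 3 (one fixed threshold).** Fix $C$ and $\tau\ge1$. Consider the maps $g$ that select a feasible set for each profile with at least $\tau$ voters and satisfy RSC and IUP at threshold $\tau$. For every such profile $P$:

- **(a)** The possible values of $g(P)$ are exactly the feasible sets reachable from $C$ by an elimination sequence.
- **(b)** If we also require $g(Q)\subseteq g(Q+U)$ for all $Q$, the possible values of $g(P)$ are exactly the STV outcomes.

Finally, weaker axioms suffice when the count meets no tie.

**Theorem 4 (tie-free counts).** Let $f$ satisfy TM and at least one of the following:

- **(a)** IDW, and $f(P|_S,t+1)\subseteq f(P,t+1)$ whenever $t<n$ and $S=f(P,t)$;
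- **(b)** RSC and LN.

Then $f(P,\tau)$ is the STV outcome for every tie-free pair $(P,\tau)$.

Part (a) sharpens the argument of [1] and contains its theorem. Part (b) replaces IDLP altogether, using only previously studied axioms. The hypotheses of Theorem 1 do not follow from IDW and IDLP. This is unavoidable, since even RSC and IDLP together allow outcomes that no STV count produces (Example B in Section 8).

## 3. A cancellation lemma

We first record the easy direction.

**Lemma 5.** Fix $\tau$. Suppose a procedure starts from $C$ and deletes one party of score below $\tau$ at a time until the current set is feasible. Suppose each choice depends only on the current set $S$ and the $S$-views. Then the procedure satisfies RSC and IUP.

*Proof.* If $\tau$ voters are solid for $T$ and only one member of $T$ remains, that member has score at least $\tau$ and is never deleted. This gives RSC.

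If the procedure ends at $W$ on $P$, every set it visits contains $W$. By (1), it makes the same choices and stops at the same point on every $Q\sim_W P$. This gives (2). ∎

Rewriting later preferences to create a solid coalition is a device from Woodall's impossibility proofs [6, 7]. The next lemma performs this rewriting for every subset of a set of parties and takes an alternating sum.

**Lemma 6.** Fix $\tau$ and a deterministic or randomized rule satisfying RSC and IUP at $\tau$. Let $P$ be a profile and $S\subseteq C$. Suppose that at every $Q\sim_S P$ the outcome is contained in $S$ with probability one.

- **(a)** Let $\emptyset\ne T\subseteq S$, and suppose that in $P$
$$s_{(S\setminus T)\cup\{c\}}(c)\ge\tau\qquad\text{for every }c\in T.$$
Then the outcome at $P$ meets $T$ with probability one. In particular, every $c\in S$ with $s_S(c)\ge\tau$ is selected with probability one.
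- **(b)** Every outcome of positive probability at $P$ is reachable from $S$ by an elimination sequence.

*Proof.* (a) Put $D=T\cup(C\setminus S)$, and fix an order of $C$ in which the members of $D$ come first. For $A\subseteq T$, define a profile $P^A$ as follows. A ballot listing no member of $A$ is unchanged. Every other ballot is cut after its first member of $A$ and then continued with all missing parties, in the fixed order. Thus $P^\emptyset=P$, and $P^A\sim_S P$ by (1).

Write $p(W\mid P^A)$ for the probability of outcome $W$ at $P^A$. Let $q(A)$ be the probability that this outcome meets $T$.

Suppose $A\neq\emptyset$, and take $c\in A$. By hypothesis, at least $\tau$ voters list $c$ in $P$ and list only members of $D$ before it. In $P^A$ these voters are solid for $D$, so the outcome meets $D$ by RSC. The outcome is contained in $S$, and $D\cap S=T$. Hence

$$q(A)=1\qquad\text{for all }A\ne\emptyset. \tag{5}$$

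Next, for $c\in T\setminus A$ we have $P^A\sim_{\{c\}}P^{A\cup\{c\}}$. To see this, consider a ballot of $P$. If its first member of $A\cup\{c\}$ is $c$, both modified ballots agree with it up to and including $c$. Otherwise the two modified ballots are identical.

Let $W$ be any set meeting $T$, and choose $c\in W\cap T$. By (1) and (3),
$$p(W\mid P^A)=p(W\mid P^{A\cup\{c\}})\qquad\text{for all }A\subseteq T\setminus\{c\}.$$
Therefore $\sum_{A\subseteq T}(-1)^{|A|}p(W\mid P^A)=0$. Summing over all $W$ that meet $T$ and using (5) gives
$$0=\sum_{A\subseteq T}(-1)^{|A|}q(A)=q(\emptyset)-1 .$$

(b) Let $W$ have positive probability at $P$, and suppose $W\subseteq R\subsetneq S$. The nonempty set $T=S\setminus R$ is disjoint from $W$. By (a), some $c\in S\setminus R$ has $s_{R\cup\{c\}}(c)<\tau$. Starting from $R=W$, add such parties one at a time until $R=S$. Read backwards, this is an elimination sequence from $S$ to $W$. ∎

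## 4. Proof of Theorem 1

Lemma 6 constrains the outcome at each profile separately. To obtain a blind tie-breaking, we need one party that loses whatever the unread preferences are.

**Lemma 7.** Let $g$ be a deterministic rule at threshold $t+1$ satisfying RSC and IUP. Let $S\neq\emptyset$, and let $X$ be a $\sim_S$-class of profiles in which the minimum score in $S$ is $t$. Suppose $g(Q)\subseteq S$ for all $Q\in X$. Then some party of score $t$ in $S$ is selected at no profile of $X$.

*Proof.* Piles, scores and tails refer to $S$. Let $M$ be the set of parties of score $t$. By Lemma 6(a), every member of $S\setminus M$ is selected throughout $X$. A selected member of $M$ needs an additional voter, who must come from the pile of an unselected member of $M$. If $t=0$ there is no such voter, and any member of $M$ has the required property. Assume $t\ge1$.

By (2), emptying the tails in the piles of $S\setminus M$ does not affect the outcome. So we may restrict attention to profiles in which those tails are empty. Such a profile is a vector $x=(x_a)_{a\in M}$, where $x_a$ specifies the tails of the $t$ voters in the pile of $a$. Write $x_a=0$ if all these tails are empty. For $b\in M\setminus\{a\}$, write $x_a=[b]$ if each consists of $b$ alone.

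Put $W(x)=g(x)\cap M$. We use three facts.

- **(F1)** If $a\in W(x)$, changing $x_a$ does not change $W(x)$. Consequently, whether $a$ is selected never depends on $x_a$.
- **(F2)** If $b\in W(x)$, then $b$ occurs in $x_a$ for some $a\in M\setminus W(x)$.
- **(F3)** If distinct $a_1,\dots,a_k\in M$, with $k\ge2$, form a *cycle*, meaning $x_{a_i}=[a_{i+1}]$ with indices modulo $k$, then one of them is selected.

Fact (F1) follows from (2), and (F2) was observed above. For (F3), apply Lemma 6(a) to $T=\{a_1,\dots,a_k\}$. In $(S\setminus T)\cup\{a_i\}$, party $a_i$ has score at least $2t\ge t+1$.

*Step 1: choosing the party.* For distinct $a,b\in M$, write $a\lhd b$ if $b$ is selected when $x_a=[b]$ and all other coordinates are $0$. In that case $W(x)=\{b\}$, by (F2).

Consider the profile with $x_a=[b]$, $x_b=[a]$ and all other coordinates $0$. By (F1), $b$ is selected there exactly when $a\lhd b$, and $a$ is selected exactly when $b\lhd a$. By (F3) at least one of them is selected, and by (F2) not both are. So $\lhd$ is a tournament on $M$.

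Suppose $a\lhd b\lhd c\lhd a$. Write profiles as $(x_a,x_b,x_c)$, with all other coordinates $0$. By (F3), one of the three parties is selected at $([b],[c],[a])$. By cyclic symmetry we may assume it is $b$. By (F1), $b$ is then selected at $([b],0,[a])$. But $c\lhd a$ gives $W(0,0,[a])=\{a\}$, so (F1) gives $W([b],0,[a])=\{a\}$. This is a contradiction.

The tournament is therefore transitive. Let $z$ be the party with $z\lhd a$ for all $a\in M\setminus\{z\}$.

*Step 2: $z$ is never selected.* Call $\{a\in M\setminus\{z\}:x_a\ne0\}$ the *support* of $x$. Suppose $z$ is selected somewhere, and choose such a profile $x$ whose support $K$ is as small as possible. By (F2), $K\neq\emptyset$.

Call a profile *critical* if its support is $K$ and $z$ is selected. By (F1), changing the $z$-coordinate preserves criticality. No $a\in K$ is selected at a critical profile. Otherwise, by (F1), setting its coordinate to $0$ would keep $z$ selected with a smaller support.

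If $K=\{a\}$, set $x_z=[a]$. This profile is critical, yet $a$ is selected by $z\lhd a$ and (F1). Hence $|K|\ge2$.

*Claim.* Let $y$ be critical, and let $u,v\in K$ be distinct. Obtain $y'$ by setting the $z$-coordinate to $[u]$ and changing the $u$-coordinate arbitrarily. Then neither $u$ nor $v$ is selected at $y'$.

After the first change the profile is still critical, so $u$ is not selected. By (F1), $u$ is not selected at $y'$ either. Suppose $v$ is selected at $y'$. Set the $v$-coordinate to $0$, and then set the $u$-coordinate to $[z]$. By (F1), $u$ remains unselected after each change. Now $z$ and $u$ form a cycle, so $z$ is selected by (F3). The support is $K\setminus\{v\}$, contradicting minimality. This proves the claim.

Fix distinct $a,b\in K$. We apply the claim three times in succession, starting from $x$. We display the coordinates of $z,a,b$ in that order. The other coordinates do not change.

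1. With $(u,v)=(b,a)$, move to $([b],x_a,[z])$. Here $z,b$ form a cycle and $b$ is not selected. So $z$ is selected, and the profile is critical.
2. With $(u,v)=(a,b)$, move to $([a],[b],[z])$. Here $z,a,b$ form a cycle and neither $a$ nor $b$ is selected. So this profile is critical too.
3. With $(u,v)=(b,a)$, move to $([b],[b],[a])$. Here $a,b$ form a cycle and neither is selected.

The last statement contradicts (F3). ∎

*Proof of Theorem 1.* By Lemma 5, $\mathrm{STV}_\beta$ satisfies RSC and IUP. Its deletion order does not depend on $\tau$, and a higher threshold cannot make it stop earlier. So it satisfies TM.

Conversely, let $f$ satisfy the three axioms. A *state* is a pair $(S,X)$, where $S\ne\emptyset$ and $X$ is a $\sim_S$-class. Let $t$ be its minimum score. Call the state *sound* if
$$f(Q,\tau')\subseteq S\qquad\text{for all }Q\in X\text{ and }t<\tau'\le n .$$
At a sound state with $t<n$, let $\beta$ choose a party $z$ given by Lemma 7 for $g=f(\cdot,t+1)$. By TM,

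$$f(Q,\tau')\subseteq S\setminus\{z\}\qquad\text{for all }Q\in X\text{ and }t<\tau'\le n. \tag{6}$$

At every other state, let $\beta$ choose any party of minimum score. This defines a blind tie-breaking.

Fix $P$ and $\tau$, and let $C=S_0\supset\dots\supset S_r$ be the count of $\mathrm{STV}_\beta$. Let $X_j$ be the $\sim_{S_j}$-class of $P$. For $j<r$, let $t_j$ be the minimum score in $S_j$. Then
$$X_0\supseteq\dots\supseteq X_r\qquad\text{and}\qquad t_0\le\dots\le t_{r-1}<\tau\le n .$$

The state $(S_0,X_0)$ is sound because $S_0=C$. By (6) and induction, $(S_j,X_j)$ is sound for every $j<r$. Applying (6) at $j=r-1$ gives $f(Q,\tau)\subseteq S_r$ for all $Q\in X_r$. This inclusion is trivial if $r=0$.

Since $S_r$ is feasible, Lemma 6(a) shows that every member of $S_r$ is selected at $P$. Hence $f(P,\tau)=S_r=\mathrm{STV}_\beta(P,\tau)$. ∎

## 5. Proof of Theorem 2

Let $p^*$ denote STV by lot. It is anonymous, neutral and homogeneous, and it satisfies RSC by the argument of Lemma 5. The probability of a count ending at $W$ depends only on the scores in supersets of $W$, which gives (3). A count at $\tau'\ge\tau$ first performs a count at $\tau$ and then continues as a fresh count on the remaining parties, which gives (4).

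Now let $p$ satisfy all the axioms.

**Lemma 8.** Let $P$ be a profile on $m$ parties whose minimum first-place score is $t<n$. If $t=0$ or $t\ge m$, then $p(\cdot\mid P,t+1)=p^*(\cdot\mid P,t+1)$.

*Proof.* Work at threshold $t+1$, within the $\sim_C$-class of $P$. Let $M$ be the set of parties with first-place score $t$. Both rules always select all of $C\setminus M$. If $t=0$, feasibility forces the outcome $C\setminus M$. Assume $t\ge m$.

By (3), we may empty the tails in the piles of $C\setminus M$. Describe the resulting profiles by vectors $x=(x_a)_{a\in M}$, as in Lemma 7. For $L\subseteq M$, put
$$h_L(x)=p(C\setminus L\mid x,t+1)-p^*(C\setminus L\mid x,t+1).$$
Then $\sum_L h_L(x)=0$. By (3), $h_L(x)$ depends only on the $(C\setminus L)$-views. Applying Lemma 6(b) with $S=C$ to both rules gives:

> **(H)** If $h_L(x)\neq0$, then $C\setminus L$ is feasible, and the members of $L$ can be deleted from $C$ in an order in which each has score exactly $t$ when deleted.

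Call $a\in M$ *spread* if, for each $b\in M\setminus\{a\}$, exactly one voter in the pile of $a$ has the tail consisting of $b$ alone, and all other tails in that pile are empty. This can be arranged because $t\ge m$. Deleting a spread party raises the score of every remaining member of $M$ above $t$. So in (H), the set $L$ contains at most one spread party, and that party is deleted last.

We prove $h_L\equiv0$ by induction on $r=|L|$. For $r=0$ this holds because $C$ is infeasible. Let $r\ge1$, and suppose $h_L(x)\ne0$. Make every member of $M\setminus L$ spread, which does not change $h_L(x)$.

*Case 1: some $z\in L$ is spread.* Put $K=L\setminus\{z\}$ and
$$Y=\{y\in M\setminus K: s_{C\setminus K}(y)=t\}.$$
All members of $M\setminus K$ are spread. If $h_{L'}(x)\ne0$, then $|L'|\ge r$ by induction, and $L'$ has at most one member outside $K$. Thus $L'=K\cup\{y\}$ with $y$ deleted last, so $y\in Y$. It follows that $z\in Y$ and
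$$\sum_{y\in Y}h_{K\cup\{y\}}(x)=0 .$$

Cut each ballot in the piles of $K$ after its first member of $C\setminus K$, if it has one. That member is not in $Y$, because members of $Y$ gain no votes when $K$ is deleted. So the cuts change no term of the sum.

After the cuts, members of $Y$ appear only on ballots in the piles of the spread parties $M\setminus K$. Exchanging two members of $Y$ therefore gives the same profile up to renaming voters. By anonymity and neutrality, all terms of the sum are equal. Hence all are zero, contradicting $h_L(x)\neq0$.

*Case 2: no member of $L$ is spread.* Since the differences sum to zero, $h_{L'}(x)\ne0$ for some $L'\ne L$. By induction $|L'|\ge r$, so $L'$ contains some $y\notin L$, and $y$ is spread. Case 1 excludes $|L'|=r$. As $L'$ contains at most one spread party, $L'=L\cup\{y\}$, with $y$ deleted last. Then $s_{C\setminus L}(y)=t$. So $C\setminus L$ is infeasible, contradicting (H) for $L$. ∎

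To finish the proof, let $P$ be any profile on $m$ parties. Let $Q$ consist of $m$ copies of each voter. Every score in every restriction $Q|_S$ is a multiple of $m$. We show by induction on $|S|$ that $p$ and $p^*$ agree on $Q|_S$ at every threshold $\tau$. The case $S=\emptyset$ is trivial.

Let $t$ be the minimum first-place score in $Q|_S$. If $\tau\le t$, both rules select $S$ by RSC. If $\tau>t$, Lemma 8 applies, since $t=0$ or $t\ge m\ge|S|$. The two rules thus have the same distribution at threshold $t+1$, and by feasibility it is supported on proper subsets of $S$. Equation (4) and the induction hypothesis give agreement at $\tau$.

So the rules agree on $Q$, and by homogeneity they agree on $P$. ∎

## 6. Proof of Theorem 3

(a) Lemma 6(b), with $S=C$, shows that $g(P)$ is reachable by an elimination sequence.

Conversely, suppose an elimination sequence deletes $z_1,\dots,z_r$ and ends at a feasible set. Fix a priority order beginning with $z_1,\dots,z_r$. The rule that always deletes the earliest party in this order whose score is below $\tau$ reproduces the sequence on $P$. It satisfies RSC and IUP by Lemma 5.

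(b) Let $P_k$ be $P$ with $k$ copies of $U$ appended. Every score in every set is exactly $k$ larger in $P_k$ than in $P$. For $0\le t\le\tau$, put
$$S_t=g(P_{\tau-t}).$$
Then $S_0=C$ by RSC, $S_\tau=g(P)$, and $S_t$ is feasible for $P$ at threshold $t$.

Fix $t<\tau$. If $Q\sim_{S_t}P_{\tau-t-1}$, then $Q+U\sim_{S_t}P_{\tau-t}$. By the additional hypothesis and (2),
$$g(Q)\subseteq g(Q+U)=S_t .$$
So Lemma 6(b) applies to $P_{\tau-t-1}$ and $S_t$. It leads from $S_t$ to $S_{t+1}$ by deleting parties whose current score in $P_{\tau-t-1}$ is below $\tau$. Equivalently, their current score in $P$ is at most $t$.

In $P$, every party in every subset of $S_t$ has score at least $t$. Each deleted party therefore has minimum score, equal to $t<\tau$. Concatenating these sequences for $t=0,\dots,\tau-1$ gives an STV count ending at $g(P)$.

Conversely, any STV count on $P$ is reproduced by STV with a priority order that begins with the deleted parties in their order of deletion. This rule satisfies RSC and IUP. Its outcome on $Q+U$ at threshold $\tau$ equals its outcome on $Q$ at threshold $\tau-1$, which contains its outcome on $Q$ at threshold $\tau$. ∎

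**Complete ballots and single winners.** The profiles $P^A$ in Lemma 6 have complete ballots whenever $P$ does, and they have the same voters. Part (a) therefore also holds for a fixed electorate with complete ballots. At $\tau=\lfloor n/2\rfloor+1$, RSC is the mutual majority criterion. So every resolute single-winner rule satisfying mutual majority and LN elects a candidate who can be reached by successively deleting candidates that lack a current majority.

## 7. Proof of Theorem 4

We use induction on the threshold, for all profiles at once. Both hypotheses give IDW, so $f(P,0)=C$.

Let $(P,t+1)$ be tie-free. Its count extends the count at $t$, so $(P,t)$ is tie-free. By induction, $S=f(P,t)$ is the STV outcome at $t$. By TM, $f(P,t+1)\subseteq S$.

We claim that every $c\in S$ with $s_S(c)\ge t+1$ belongs to $f(P,t+1)$.

Under (a), $c$ is a direct winner in $P|_S$. Hence $c\in f(P|_S,t+1)\subseteq f(P,t+1)$.

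Under (b), replace the $S$-tail of each voter in the pile of $c$ by the members of $C\setminus S$ that she has not listed before $c$. Call the new profile $Q$. Since $Q\sim_S P$, the pair $(Q,t)$ is tie-free with outcome $S$. By induction and TM, $f(Q,t+1)\subseteq S$. At least $t+1$ voters in $Q$ are solid for $(C\setminus S)\cup\{c\}$, so RSC gives $c\in f(Q,t+1)$. As $Q\sim_{\{c\}}P$, LN gives $c\in f(P,t+1)$. This proves the claim.

If $S$ is feasible at $t+1$, the claim gives $f(P,t+1)=S$, as required. Otherwise, tie-freeness gives a unique $z\in S$ of score $t$, and the STV outcome is $S\setminus\{z\}$. The claim and feasibility give
$$S\setminus\{z\}\subseteq f(P,t+1)\subsetneq S,$$
so $f(P,t+1)=S\setminus\{z\}$. ∎

## 8. Sharpness and scope

We write profiles as lists of ballots, so $ab$ is the ballot listing $a$ and then $b$.

**Example A (RSC cannot be weakened to IDW).** While the current set is infeasible, delete all parties of minimum score simultaneously. A direct winner is never deleted, so IDW holds. Each step depends only on the current scores, and the threshold determines only when to stop. This gives IUP and IDLP, and hence TM.

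On $(ab,ba)$ with $\tau=2$, the rule returns $\emptyset$, whereas the STV outcomes are $\{a\}$ and $\{b\}$.

**Example B (IUP cannot be dropped, even given IDLP).** Run STV with a fixed priority order, with one exception. If exactly two parties remain, both have the same score $t<\tau$, and at most $t$ voters list both, then delete both.

Each step depends only on the restricted profile, and the threshold determines only when to stop. So IDLP and TM hold. RSC also holds. Suppose $\tau$ voters are solid for $T$. An ordinary step cannot delete the last member of $T$. At an exceptional step, if exactly one of the two parties were in $T$, its score would be at least $\tau$. If both were in $T$, at least $\tau>t$ voters would list both. Neither is possible.

On $(ab,a,ba,b)$ with $\tau=3$, the rule returns $\emptyset$, whereas the STV outcomes are $\{a\}$ and $\{b\}$.

Example A, and Example B with lots in place of the priority order, are anonymous, neutral and homogeneous. So RSC and IUP are also needed in Theorem 2.

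**Example C (TM cannot be dropped).** Always delete the alphabetically first party whose score is below $\tau$. By Lemma 5, RSC and IUP hold. On the generic profile $(ab,ab,ba)$ with $\tau=3$, the rule returns $\{b\}$, whereas STV returns $\{a\}$. This also shows that the additional hypothesis in Theorem 3(b) is needed.

**Example D (LN cannot be dropped from Theorem 4(b)).** Let $w_S(c)$ be the largest number of voters solid for a single set $T$ with $T\cap S=\{c\}$. Delete a party of minimum $w_S$, breaking ties in a fixed order, until every remaining party has $w_S\ge\tau$.

The outcome is feasible because $w_S(c)\le s_S(c)$. RSC and TM hold for the same reasons as for STV. On the generic profile $(a,a,ba)$ with $\tau=3$, the rule returns $\emptyset$, whereas STV returns $\{a\}$.

**Scope.** As in the model of [1], ballots may have any length, and the proofs use this freedom. Theorem 3(b) lets the electorate grow while the threshold stays fixed, so it is not a characterization of single-winner instant runoff. I leave open whether RSC, TM and LN alone force an STV outcome when the count has ties.
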